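# Generalized Lyapunov exponents of the random harmonic oscillator: sharp bounds at arbitrary Kubo number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonperturbative bounds are derived for the generalized Lyapunov exponents of an oscillator whose squared frequency is colored Gaussian noise of zero mean and intensity $\Delta$. For Ornstein-Uhlenbeck noise, and for any superposition of such noises, we prove
$$\tfrac34\left[(Q-1)\Delta/2\right]^{1/3}\le\lambda_Q\le\tfrac34\left[Q\Delta/2\right]^{1/3}$$
for all real $Q\ge1$ and all correlation times. The upper bound is attained in the limit of slow noise. For $Q\ge10$ it holds for every stationary Gaussian noise with spectral density at most $\Delta$. In the Ornstein-Uhlenbeck case we also determine $\lambda_2$ exactly and prove that it increases strictly with the correlation time.

## I. Introduction

The moments of a randomly driven linear system are often dominated by rare realizations of the noise. Their growth is measured by the generalized Lyapunov exponents
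$$\lambda_Q=\lim_{t\to\infty}\frac1{Qt}\ln\langle\|M(t)\|^Q\rangle ,\tag{1}$$
where $M(t)$ is the propagator. Throughout, upper bounds refer to the upper limit in (1) and lower bounds to the lower limit. The basic example is the Kubo oscillator
$$\dot q=p,\qquad \dot p=V(t)\,q .\tag{2}$$
It serves as a mean-field model for the tangent dynamics of many-particle systems. It is also the Schrödinger equation at zero energy in a random potential.

The white-noise case is well understood. Even moments obey closed equations [2,3], and $\lambda_2=(\Delta/4)^{1/3}$. The asymptotic law $\lambda_Q\simeq\frac34(Q\Delta/2)^{1/3}$ for $Q\to\infty$ was obtained by Bouchaud et al. and Fyodorov et al. [4,5]; see also Texier [6]. Later work treats Cauchy and matrix-valued white noise [7,8].

For colored Gaussian noise the moment equations do not close. Vallejos and Anteneodo [1] carried van Kampen's cumulant expansion [9] for $\lambda_2$ to fourth order in the Ornstein-Uhlenbeck (OU) case. They identified its small parameter as the Kubo number $\varepsilon=(\Delta\tau^3/2)^{1/2}$, where $\tau$ is the correlation time. Gurevich and Iomin [10] developed a closure for short correlations and a semiclassical scaling analysis for strong disorder. Blass and Romero [11] constructed a weak-noise expansion with ladder operators. Bobryk and Chrzeszczyk [12] computed stability diagrams numerically. We know of no earlier result that controls $\lambda_Q$ sharply at all Kubo numbers.

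Let $V$ be a centered stationary Gaussian process with continuous correlation function $C(t)$, and set
$$\Delta=\int_{-\infty}^\infty C(t)\,dt,\qquad \tau=\frac{\Delta}{2C(0)},\qquad k_Q=\left(\frac{Q\Delta}{2}\right)^{1/3}.$$
We call the noise *completely monotone* if $C(t)=\int_0^\infty e^{-\gamma|t|}\nu(d\gamma)$ for a positive measure $\nu$, and $\Delta<\infty$. This includes OU noise and the power laws $(1+|t|)^{-a}$, $a>1$. We prove the following.

**(a)** For completely monotone noise and every real $Q\ge1$,
$$\tfrac34k_{Q-1}\le\lambda_Q\le\tfrac34k_Q ,\tag{3}$$
$$\lambda_Q\ge\tfrac34k_Q-\frac1{4Q\tau}.\tag{4}$$
Hence the upper bound is optimal for each $Q$.

**(b)** For OU noise, the model of Ref. [1], $\lambda_2$ is given at every Kubo number by Eq. (14) below. At fixed $\Delta$ it increases strictly with $\tau$, from $(\Delta/4)^{1/3}$ to $\frac34\Delta^{1/3}$. As $\tau\to\infty$,
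$$\lambda_2=\tfrac34\Delta^{1/3}-\frac{\sqrt6-2}{8\tau}+o(1/\tau).\tag{5}$$

**(c)** The lower bound in (3) needs only $C\ge0$. For $Q\ge10$, the upper bound needs only a spectral density $S(\omega)\le\Delta$. In particular, (3) holds for $Q\ge10$ and every nonnegative integrable correlation function.

Section II presents the moment hierarchy and an inequality for averaged propagators. Sections III to VI treat positively correlated, completely monotone, OU, and arbitrary Gaussian noise. Section VII contains final remarks. Three calculations are placed in appendices.

## II. Moment hierarchy for the Kubo oscillator

Consider the real matrix equation
$$\dot Y=\Big(A+\sum_i z_i(t)B_i\Big)Y,\qquad Y(0)=I .$$
The $z_i$ are finitely many independent stationary OU processes with correlations $e^{-\gamma_i|t|}$. The Dyson series of $Y$ is dominated by $\exp\int_0^t(\|A\|+\sum_i\|B_i\||z_i|)$. By Jensen's inequality this has finite moments of all orders, so the series can be averaged term by term. The same holds for any stationary Gaussian noise of finite variance.

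Let $h_m$ be the orthonormal Hermite polynomials, with $m$ a multi-index. For a fixed vector $\eta$, put $y_m(t)=\langle h_m(z(t))Y(t)\eta\rangle$. Itô's formula gives the standard hierarchy [11,13]
$$\dot y=\mathcal Ly,\qquad \mathcal L=A+\sum_i(a_i+a_i^\dagger)B_i-\sum_i\gamma_ia_i^\dagger a_i ,\tag{6}$$
where $a_i,a_i^\dagger$ are the ladder operators acting on $m$. Initially only $y_0=\eta$ is nonzero.

### A. Upper estimates

Write $A^s=(A+A^T)/2$. We claim that
$$\|\langle Y(t)\rangle\|\le e^{\mu t},\qquad \mu=\lambda_{\max}\Big(A^s+\sum_i (B_i^s)^2/\gamma_i\Big).\tag{7}$$
The proof adapts to matrices the energy estimate for scalar Feynman-Kac semigroups [14]. For a finitely supported sequence $\psi$, completing squares gives
$$(\psi,\mathcal L\psi)=(\psi,A^s\psi)+\sum_i\left[2(a_i\psi,B_i^s\psi)-\gamma_i\|a_i\psi\|^2\right]\le\mu\|\psi\|^2 .$$
Let $e_n=\sum_{|m|=n}|y_m|^2$. Since $\mathcal L$ couples only neighboring levels,
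$$\frac d{dt}\sum_{l\le n}e_l\le2\mu\sum_{l\le n}e_l+c\sqrt{n+1}\,(e_n+e_{n+1}),$$
with $c$ independent of $n$. Bessel's inequality gives $\sum_n\int_0^te_n<\infty$. The time integral of the last term therefore tends to zero along a subsequence of $n$, and Gronwall's inequality yields (7).

If $V=\sum_i\sigma_iz_i$, then $\sum_i\sigma_i^2/\gamma_i=\Delta/2$. So for $\dot Y=(A+VB)Y$,
$$\|\langle Y(t)\rangle\|\le\exp\left\{t\,\lambda_{\max}\left(A^s+\tfrac\Delta2(B^s)^2\right)\right\}.\tag{8}$$

Every completely monotone $C$ is a pointwise limit of finite sums of exponentials $C_j\le C$ with $\Delta_j\to\Delta$. To see this, restrict $\nu$ to a compact interval and round $\gamma$ upward to a grid. Dominated convergence in the averaged Dyson series then extends (8) to all completely monotone noises.

### B. Lower estimates

For a function $W(t)$, the solution of $\ddot q=Wq$ with $q(0)=1$, $\dot q(0)=0$ is
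$$q[W](t)=1+\sum_{n\ge1}\int_{0<t_1<\dots<t_n<t}(t-t_n)\cdots(t_2-t_1)\prod_iW(t_i)\,dt_i .\tag{9}$$
Suppose $W$ is Gaussian with nonnegative mean and covariance. By Wick's theorem, every term of (9) has a nonnegative average, which increases with the mean and with the covariance.

For the same reason, all Hermite moments of monomials in $q,p$ are nonnegative when the initial data are. The hierarchies for these moments have nonnegative off-diagonal entries. Truncating them at $|m|\le n$ therefore gives lower bounds.

We combine this with a consequence of the Perron-Frobenius theorem. If a truncated generator $L$ is irreducible and $L\psi\ge s\psi$ for some positive vector $\psi$, then every entry of $e^{tL}$ grows at rate at least $s$.

## III. Positively correlated noise

Assume $C\ge0$. For a constant $v\ge0$, define
$$s(v)=\liminf_{t\to\infty}\frac1t\ln\langle q[v+V](t)\rangle .$$
By (9), $s(v)\ge\sqrt v$. Clearly $\lambda_1\ge s(0)$. We show that for $Q>1$
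$$\lambda_Q\ge s(v)-\frac{v^2}{2(Q-1)\Delta}.\tag{10}$$

Take $v'>v$, and put $G=(v'/\Delta)\int_0^tV$ and $Z=e^{G-\langle G^2\rangle/2}$. Weighting by $Z$ preserves the covariance of $V$ and gives $V(t')$ the mean $(v'/\Delta)\int_0^tC(t'-t'')dt''$. This mean is nonnegative. It exceeds $v$ on $[t_0,t-t_0]$, for some $t_0$ independent of $t$. Keeping only this interval in (9) gives
$$\langle Z\,q[V](t)\rangle\ge\langle q[v+V](t-2t_0)\rangle .$$
Since $\langle G^2\rangle\le v'^2t/\Delta$, Hölder's inequality bounds the left side by
$$\langle|q[V](t)|^Q\rangle^{1/Q}\exp\frac{v'^2t}{2(Q-1)\Delta}.$$
Letting $t\to\infty$ and then $v'\downarrow v$ proves (10).

The choice $v=k_{Q-1}^2$ gives the lower bound in (3). For $Q=1$ that bound is trivial.

## IV. Completely monotone noise

### A. Upper bound

Choose the unit of time so that $k_Q=1$, that is, $\Delta=2/Q$. Since $Q\ge1$, there is an even integer $n$ with $Q\le n\le2Q$. Define
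$$w(t)=\frac12\int_0^t(1+V),\qquad Y=e^{(Q-n)w}M^{\otimes n}.$$

In (2), the constant matrix and the matrix multiplying $V$ have the same symmetric part, with eigenvalues $\pm\frac12$. Hence $Y$ obeys an equation with $A^s=B^s$, and the eigenvalues $j$ of this matrix lie in
$$[Q/2-n,\;Q/2]\subset[-3Q/2,\;Q/2].$$
On the latter interval,
$$j+\frac{j^2}Q-\frac{3Q}4=\frac{(j-Q/2)(j+3Q/2)}{Q}\le0 .$$
Thus (8) gives, for every matrix element $M_{ab}$,
$$\langle e^{(Q-n)w}M_{ab}^n\rangle\le e^{3Qt/4}.$$
A Gaussian integral gives $\langle e^{Qw}\rangle\le e^{Qt/2+Q^2\Delta t/8}=e^{3Qt/4}$. Now write
$$|M_{ab}|^Q=\left(e^{(Q-n)w}M_{ab}^n\right)^{Q/n}\left(e^{Qw}\right)^{1-Q/n}.$$
Hölder's inequality yields
$$\langle|M_{ab}(t)|^Q\rangle\le e^{3Qt/4}\qquad\text{for all }t\ge0 .\tag{11}$$
This proves the upper bound in (3), at every finite time and with no prefactor.

### B. Sharpness

First let $V=\sum_i\sigma_iz_i$, and write $\hat V=\sum_i\sigma_i(a_i+a_i^\dagger)$ and $H=\sum_i\gamma_ia_i^\dagger a_i$. The Hermite moments $y,\tilde y$ of $q[v+V]$ and of its derivative obey
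$$\dot y=-Hy+\tilde y,\qquad \dot{\tilde y}=-H\tilde y+(v+\hat V)y .$$

Let $s>0$, and suppose the quadratic form of $v+\hat V-(s+H)^2$ is positive on some rapidly decreasing sequence. A large enough truncation of this symmetric matrix then has a positive eigenvector $\psi$ with positive eigenvalue. The truncated hierarchy is irreducible, and the vector $(\psi,(s+H)\psi)$ meets the criterion of Sect. II B. Hence $s(v)\ge s$.

As trial sequence take the coherent state with amplitudes $\theta\sigma_i/\gamma_i$. In this state $\hat V$ has mean $\theta\Delta$, while $H$ has mean $\theta^2\Delta/2$ and variance $\theta^2C(0)$. Together with $s(v)\ge0$, this gives
$$s(v)\ge\sqrt{v+\theta\Delta-\theta^2C(0)}-\theta^2\Delta/2\tag{12}$$
whenever the radicand is positive. Since $s(v)$ increases with $C$, the approximations $C_j\le C$ extend (12) to all completely monotone noises.

Put $k=k_Q$, $\theta=1/(2k)$ and $v=k^2(1-1/Q)$. Using (10), or $\lambda_1\ge s(0)$ when $Q=1$, we obtain
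$$\lambda_Q\ge k\sqrt{1-\frac1{4Qk\tau}}-\frac k4\qquad(4Qk\tau>1).$$
Since $\sqrt{1-u}\ge1-u$, this implies (4). For $4Qk\tau\le1$ the right side of (4) is negative, and there is nothing to prove.

### C. Coupled and damped oscillators

The upper estimate extends to any number of degrees of freedom. Consider
$$\ddot{\mathbf q}+\alpha\dot{\mathbf q}+\Big(K+\sum_lV_l(t)W_l\Big)\mathbf q=0 .$$
Here $K$ and the $W_l$ are symmetric matrices, and the $V_l$ are independent completely monotone noises of intensities $\Delta_l$. Put $\Delta=\|\sum_l\Delta_lW_l^2\|$.

Let $\tilde{\mathbf q}=e^{\alpha t/2}\mathbf q$ and use the coordinates $(\tilde{\mathbf q},\dot{\tilde{\mathbf q}}/k)$. The symmetric parts of the coefficient matrices are then $\sigma_x\otimes(k^2+\alpha^2/4-K)/2k$ and $-\sigma_x\otimes W_l/2k$, with $\sigma_x$ the Pauli matrix. Apply (7) to the $Q$-th tensor power, approximating each noise as before. Using $(\sum_{i=1}^QT_i)^2\le Q\sum_iT_i^2$ for symmetric $T_i$, we find for even $Q$
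$$\lambda_Q\le-\frac\alpha2+\inf_{k>0}\left\{\frac{\|k^2+\alpha^2/4-K\|}{2k}+\frac{Q\Delta}{8k^2}\right\}.$$
Neither the correlation times nor the dimension enters this bound.

## V. Ornstein-Uhlenbeck noise

Now let $C(t)=(\Delta/2\tau)e^{-|t|/\tau}$. For $x>0$ put $d_m=x+m$. Let $J(x)$ be the symmetric tridiagonal matrix, indexed by $m\ge0$, with zero diagonal and entries
$$J_{m-1,m}=\sqrt{b_m},\qquad b_m=\frac{2m\,x^3(2d_m-1)^2}{d_{m-1}^3\,d_m^3}.\tag{13}$$
The exact dependence of $\lambda_2$ on the Kubo number is given parametrically by
$$\lambda_2=\frac{\Delta^{1/3}}2\|J(x)\|^{2/3},\qquad \varepsilon^2=\frac{x^3}{2\|J(x)\|^2}.\tag{14}$$
The parameter equals $x=2\lambda_2\tau$.

To prove this, we first note some properties of $J$. Since $b_m=O(m^{-3})$, it is compact, and $\|J\|$ is a simple eigenvalue with a positive eigenvector $\psi$. Iterating the eigenvalue equation shows that $\psi_m$ decays faster than any power.

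Each $b_m/x^3$ decreases strictly in $x$. Also $\|J(x)\|$ is bounded above, and $b_1\to2$ as $x\to0$. So the second relation in (14) defines a continuous increasing bijection $\varepsilon(x)$ of $(0,\infty)$.

Take $\tau=1$. The noise is then represented by $\hat V=\varepsilon(a+a^\dagger)$. Put $D=x+a^\dagger a$. An eigenvector $(u,w,v)$, with eigenvalue $x$, of the hierarchy for $(q^2,qp,p^2)$ satisfies
$$Du=2w,\qquad Dw=v+\hat Vu,\qquad Dv=2\hat Vw .$$
Eliminating $w$ and $v$ gives the operator form of the classical third-order equation for $q^2$:
$$D^3u=2(D\hat V+\hat VD)u .\tag{15}$$
With $u=D^{-3/2}\psi$, this reads $J\psi=(x^3/2\varepsilon^2)^{1/2}\psi$. At $\varepsilon=\varepsilon(x)$ we thus obtain a positive, rapidly decreasing eigenvector.

Substitution shows that $(v,2w,u)$ is a left eigenvector. Therefore
$$\sum_m\left[v_m\langle h_mq^2\rangle+2w_m\langle h_mqp\rangle+u_m\langle h_mp^2\rangle\right]=\text{const}\cdot e^{xt}.$$
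For the initial vectors $(1,0)$ and $(0,1)$ all terms are nonnegative. Keeping only $m=0$ gives $2\lambda_2\le x$.

For the converse, let $x'<x$ and repeat the construction with a finite section of $J(x')$. This gives a positive eigenvector, with eigenvalue $x'$, of an irreducible truncated hierarchy at some coupling $\varepsilon'$. For a large section, $\varepsilon'$ is close to $\varepsilon(x')$ and hence below $\varepsilon(x)$. Section II B gives $2\lambda_2\ge x'$, which completes the proof of (14).

Appendix A shows that $\|J(x)\|$ is strictly increasing, although its individual entries are not. This is the monotonicity stated in (b). Appendix B derives (5).

For small $x$, the restriction of $J^2$ to odd indices has first entry $b_1+b_2$, and all its other entries are uniformly $O(x^3)$. Hence $\|J\|^2=b_1+b_2+O(x^6)$, and
$$\frac{4\lambda_2^3}{\Delta}=1+x-2x^2+\frac{17}4x^3+O(x^4).$$
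This agrees with the characteristic equation of the fourth-order cumulant matrix of Ref. [1]. At the other extreme, the second-order truncation of Ref. [1] gives $\lambda_2\simeq1/(2\tau)\to0$, whereas the true exponent approaches its supremum.

## VI. Arbitrary Gaussian noise

We now assume only $S(\omega)\le\Delta$, and take $Q\ge10$. Again choose units with $\Delta=2/Q$.

We use Talagrand's transport inequality [15] in the following form. Let $\mathbb P$ be a Gaussian measure on a Hilbert space whose covariance operator has norm at most $\Delta$. Any probability measure $\tilde{\mathbb P}$ can be coupled to $\mathbb P$ with mean square distance at most $2\Delta\,\mathrm{Ent}(\tilde{\mathbb P}|\mathbb P)$. Its use to bound exponential moments follows Bobkov and Götze [16].

Let $\mathbb P$ be the law of $V$ on $L^2[0,t]$, and let $\tilde{\mathbb P}\propto\|M(t)\|^Q\,\mathbb P$. Write the coupled pair as $(V,V+u)$. The relative entropy equals $Q\langle\ln\|M[V+u]\|\rangle-\ln\langle\|M[V]\|^Q\rangle$, so
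$$\frac1Q\ln\langle\|M[V]\|^Q\rangle\le\Big\langle\ln\|M[V+u]\|-\frac14\int_0^tu^2\Big\rangle .\tag{16}$$

Extend $V$ to the whole line according to its conditional law, and define
$$\phi(t)=\frac16\int e^{-3|t-t'|}V(t')\,dt',\qquad\text{so that}\quad \ddot\phi=9\phi-V .$$
Apply the Ermakov-type change of variables $\eta_1=e^\phi q$, $\eta_2=e^{-\phi}(p+\dot\phi q)$. The equation $\ddot q=(V+u)q$ becomes
$$\dot\eta_1=e^{2\phi}\eta_2,\qquad \dot\eta_2=e^{-2\phi}(u+9\phi-\dot\phi^2)\,\eta_1 .$$
Put $F=e^{2\phi}+e^{-2\phi}(9\phi-\dot\phi^2)$. For every $u$,
$$\frac d{dt}\ln|\eta|-\frac{u^2}4\le\frac{|F|}2+\frac{e^{-2\phi}|u|}2-\frac{u^2}4\le\frac{|F|}2+\frac{e^{-4\phi}}4 .$$
The change of variables is stationary, and it and its inverse have integrable logarithmic norms. It therefore adds only a constant to (16), and
$$\lambda_Q\le\left\langle\tfrac12|F|+\tfrac14e^{-4\phi}\right\rangle .\tag{17}$$

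Appendix C shows that this average is at most $3/4$ when $\Delta\le1/5$. This proves the upper bound for $Q\ge10$. Since $C\ge0$ implies $S(\omega)\le S(0)=\Delta$, statement (c) follows.

## VII. Final remarks

For completely monotone noise, the intensity alone fixes $\lambda_Q$ to within the factor $[Q/(Q-1)]^{1/3}$, whatever the Kubo number. This factor is $1.26$ for $Q=2$ and $1.10$ for $Q=4$. For OU noise, Eq. (14) replaces the truncated cumulant series by an exact solution.

The results also limit the use of $\lambda_2$ as a substitute for the ordinary exponent $\lambda$. In the coordinates $(q,p/k)$ the logarithmic growth rate is at most $(k+|V|/k)/2$, so $\lambda\le(\Delta/2\tau)^{1/4}$. By (3), $\lambda/\lambda_2\to0$ as $\tau\to\infty$.

Some restriction on $Q$ is necessary in the upper bound. Indeed $\lambda_Q\ge\lambda$ while $k_Q\to0$, so the bound fails for small $Q$ whenever $\lambda>0$. We have not decided whether it holds for $1\le Q<10$ outside the completely monotone class.

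## Appendix A: Monotonicity in the correlation time

Put $U_m=\sqrt{m!}\,u_m$, and write $d=d_m$ in any expression indexed by $m$. Equation (15) becomes
$$d^3U_m=2\varepsilon\left[(2d+1)U_{m+1}+m(2d-1)U_{m-1}\right].\tag{A1}$$
Define
$$\pi_m=\frac{U_m^2}{m!},\qquad \omega_m=\frac{2\varepsilon(2d+1)U_mU_{m+1}}{m!},\qquad \rho_m=\frac{U_{m-1}U_{m+1}}{U_m^2},$$
with $U_{-1}=\omega_{-1}=0$. Then (A1) says that $d^3\pi_m=\omega_m+\omega_{m-1}$.

By first-order perturbation theory, $d\|J\|/dx$ has the sign of $T=\sum_m\omega_mL_m$, where
$$L_m=x\,\partial_x\ln b_{m+1}=\frac{3m}{d}+\frac{3(m+1)}{d+1}-1-\frac{4m+2}{2d+1}.$$
For $x\le\frac12$ we have $L_0=x(1-2x)/[(x+1)(2x+1)]\ge0$. For $m\ge1$ the two positive terms are each at least $2$, so $L_m>0$. Thus $T>0$ in this range. From now on $x\ge\frac12$.

**A sum rule.** Multiply (A1) at index $m+2$ by $U_m/m!$, and (A1) at index $m$ by $U_{m+2}/m!$. Subtracting and summing over $m$ gives
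$$\sum_m\frac{(d_{m+2}^3-d_m^3)U_mU_{m+2}}{m!}=2\varepsilon\sum_m\frac{4U_mU_{m+3}+(4m+4d+6)U_mU_{m+1}}{m!}.$$
After shifting indices, this is
$$\sum_m m(3d^2+1)\pi_m\rho_m=\sum_m\omega_m\frac{2m\rho_m\rho_{m+1}+2m+2d+3}{2d+1}.$$
On the other hand,
$$T=3\sum_m md^2\pi_m-\sum_m\omega_m\frac{4m+2d+3}{2d+1}.$$
Combining the two,
$$T=\sum_m m\pi_m\left[3d^2(1-\rho_m)-\rho_m\right]-\sum_m\omega_m\frac{2m}{2d+1}(1-\rho_m\rho_{m+1}).\tag{A2}$$

We show below that, for $m\ge1$,
$$\frac{1-\rho_m}{\rho_m}>\frac{2d+1}{d^2(4d+3)}.\tag{A3}$$
In particular $\rho_m<1$, so $1-\rho_m\rho_{m+1}\le(1-\rho_m)+(1-\rho_{m+1})$. Since $2m/(2d+1)$ increases with $m$, the last sum in (A2) is at most
$$\sum_m m\pi_m(1-\rho_m)\frac{2d^3}{2d+1}.$$
Hence
$$T\ge\sum_m m\pi_m\left[(1-\rho_m)\frac{d^2(4d+3)}{2d+1}-\rho_m\right]>0 .$$

**A convexity property.** Put $r_m=2\varepsilon U_{m+1}/U_m$, so that $\rho_m=r_m/r_{m-1}$. Equation (A1) reads
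$$Y_m=r_m+\frac{4\varepsilon^2X_m}{r_{m-1}},\qquad X_m=\frac{m(2d-1)}{2d+1},\quad Y_m=\frac{d^3}{2d+1},\tag{A4}$$
where the term containing $X_0=0$ is omitted. The $X_m$ increase strictly.

For $m\ge1$, choose positive weights $\theta_\pm$ of sum one with $\theta_-X_{m-1}+\theta_+X_{m+1}=X_m$. Let
$$g_m=\theta_-Y_{m-1}+\theta_+Y_{m+1}-Y_m .$$
Set $P=2d+1$, $c=2x+1$ and $Z=P(P^2-4)$. The forward and backward differences are
$$X'_\pm=1-\frac{2c(P\mp2)}Z,\qquad Y'_\pm=\frac{2P-3\pm2}4+\frac{P\mp2}{4Z}.$$
Therefore
$$g_m=\frac{X'_-Y'_+-X'_+Y'_-}{X'_-+X'_+}=\frac{Z-1-6c(P-1)}{2(Z-2cP)} .$$
The inequality
$$g_m>\frac d{4d+3}=\frac{P-1}{2(2P+1)}\tag{A5}$$
is equivalent to $Z(P+2)-c(P-1)(10P+6)-2P-1>0$. Since $c\le P-2$ and $P\ge4$, the left side is at least
$$(P-2)\left[P(P-2)(P-4)+6\right]-2P-1\ge4P-13>0 .$$
So (A5) holds. In particular, the points $(X_m,Y_m)$ lie on a convex curve.

**The ratios $r_m$ do not increase.** Suppose $r_{m-1}<R<r_m$, with $R$ different from every $r_l$. By (A4),
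$$\Phi_l:=Y_l-R-\frac{4\varepsilon^2X_l}R=(r_l-R)+4\varepsilon^2X_l\left(\frac1{r_{l-1}}-\frac1R\right).$$
Then $\Phi_m>0$, while $\Phi_i<0$ at the first index $i<m$ with $r_i<R$.

If some $l>m$ had $r_l<R$, the first such index would have $\Phi_l<0$. This is impossible because $\Phi$ is convex as a function of $X$. Hence $r_l>R$ for all $l\ge m$. But then (A4) gives $r_l\ge l^2/2-O(l)$, contradicting the decay of $u_l$. Thus $\rho_m\le1$ for all $m$.

**Proof of (A3).** From (A4) and $\rho_l\le1$ we get
$$\rho_mY_{m\pm1}\le r_m+\frac{4\varepsilon^2X_{m\pm1}}{r_{m-1}}.$$
Averaging with the weights $\theta_\pm$ gives $\rho_m(Y_m+g_m)\le Y_m$. Together with (A5), this is (A3).

## Appendix B: Large Kubo number

Let $\bar x=x-\frac12$ and $f(s)=\sqrt{8s}/(1+s)^2$. Uniformly in $m$,
$$\sqrt{b_m}=(x/\bar x)^{3/2}f(m/\bar x)\left[1+O(x^{-2})\right].$$
The norm of a nonnegative matrix is monotone in its entries. It therefore suffices to study the matrix $J_0$ with off-diagonal entries $f_m=f(m/\bar x)$.

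The function $f$ has a unique maximum $f_*=\sqrt{27/32}$ at $s=\frac13$, where $f''/f=-27/8$. We have
$$(\psi,(2f_*-J_0)\psi)=\sum_{m\ge1}f_m(\psi_m-\psi_{m-1})^2+\sum_{m\ge0}(2f_*-f_m-f_{m+1})\psi_m^2 .$$
Put $m=\bar x/3+\sqrt{\bar x}\,y$ and $\psi_m=\bar x^{-1/4}\chi(y)$. For smooth $\chi$ of compact support, $\bar x/f_*$ times this form converges to
$$\int\left(\chi'^2+\tfrac{27}8y^2\chi^2\right)dy .$$
The infimum of this integral over normalized $\chi$ is $\sqrt{27/8}$. This bounds the upper limit of the rescaled minima.

For the lower limit, the rescaled potential is at least a positive constant times $\min(y^2,\bar x)$. Normalized minimizers thus have uniformly small mass outside large $y$-intervals. On each such interval, their linear interpolants are bounded in $H^1$. A subsequence converges to a normalized $\chi$, and weak lower semicontinuity gives the matching bound.

Consequently
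$$\|J(x)\|^2=\frac{27}8\left[1+\frac{3/2-\sqrt{27/8}}{x}+o(1/x)\right].$$
Inserting this in (14), with $x=2\lambda_2\tau$, gives (5).

## Appendix C: A Gaussian average

At a fixed time, $\phi$ and $\dot\phi$ are independent centered Gaussian variables. For $\Delta\le1/5$ their variances obey
$$a=\int\frac{S(\omega)}{(9+\omega^2)^2}\frac{d\omega}{2\pi}\le\frac\Delta{108}\le\frac1{540},\qquad b=\int\frac{\omega^2S(\omega)}{(9+\omega^2)^2}\frac{d\omega}{2\pi}\le\frac\Delta{12}\le\frac1{60}.$$
Write $|F|/2=F/2+(-F)_+$. Direct integration gives
$$\langle F\rangle=e^{2a}(1-18a-b),\qquad\langle e^{-4\phi}\rangle=e^{8a}.$$

Since $e^{4\phi}\ge1+4\phi$, we have $(-F)_+\le e^{-2\phi}(\dot\phi^2-13\phi-1)_+$. Shifting $\phi$ to absorb the exponential gives
$$\langle(-F)_+\rangle\le e^{2a}\langle(\dot\phi^2+sG-\ell)_+\rangle .$$
Here $G$ is an independent standard Gaussian variable, $s=13\sqrt a$, and $\ell=1-26a>0.95$. Note that $z=\ell/s>1.7$.

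Let $\Psi(z)=\langle(G-z)_+\rangle$. The function $z\Psi(z)$ decreases for $z\ge1$, because $\Psi(z)\le\Pr(G>z)/z$. The tabulated values $\Psi(1.7)<0.0183$ and $\Pr(G>1.7)<0.05$ will suffice. First,
$$\langle(sG-\ell)_+\rangle=169\,a\,z\Psi(z)/\ell\le5.6\,a .$$

Next, $\Pr(sG>\ell-y)$ is convex in $y$ on $[0,\ell]$, with endpoint values below $0.05$ and equal to $\frac12$. It is therefore at most $0.05+y/\ell$ for all $y\ge0$. Integrating from $0$ to $\dot\phi^2$ and averaging gives
$$\langle(\dot\phi^2+sG-\ell)_+\rangle\le5.6\,a+0.05\,b+\frac{3b^2}{2\ell}\le5.6\,a+0.08\,b .$$

The right side of (17) is thus at most
$$e^{2a}\left(\tfrac12-3.4\,a\right)+\tfrac14e^{8a}.$$
This equals $3/4$ at $a=0$. Its derivative is at most $-2.4+2e^{8a}$, which is negative for $a\le1/540$. The average is therefore at most $3/4$.

## References

[1] R. O. Vallejos and C. Anteneodo, *Generalized Lyapunov exponents of the random harmonic oscillator: cumulant expansion approach*, arXiv:1111.5831.

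[2] H. Schomerus and M. Titov, Phys. Rev. E **66**, 066207 (2002).

[3] R. Zillmer and A. Pikovsky, Phys. Rev. E **67**, 061117 (2003).

[4] J.-P. Bouchaud, A. Georges, and P. Le Doussal, preprint LPTENS 86/34 (1986).

[5] Y. V. Fyodorov, P. Le Doussal, A. Rosso, and C. Texier, Ann. Phys. **397**, 1 (2018).

[6] C. Texier, arXiv:1907.08512.

[7] A. Comtet, C. Texier, and Y. Tourigny, arXiv:2110.01522.

[8] Y. Fyodorov, P. Le Doussal, and A. Ossipov, arXiv:2511.00954.

[9] N. G. van Kampen, *Stochastic Processes in Physics and Chemistry* (North-Holland, Amsterdam, 1981).

[10] E. Gurevich and A. Iomin, arXiv:1012.5418.

[11] T. Blass and L. A. Romero, arXiv:1301.2085.

[12] R. V. Bobryk and A. Chrzeszczyk, Physica A **316**, 225 (2002); Europhys. Lett. **68**, 344 (2004).

[13] V. E. Shapiro and V. M. Loginov, Physica A **91**, 563 (1978).

[14] L. Wu, Ann. Inst. H. Poincaré Probab. Statist. **36**, 435 (2000).

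[15] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).

[16] S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).
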